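# A Griffith criterion for the critical velocity of a plate in a superflow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the critical velocity $U_c$ of a thin hard plate of length $L$ in a two-dimensional Bose–Einstein condensate. Existing theories obtain $U_c\propto L^{-1/2}$ by cutting off the potential flow at a fitted distance from the edge. Keeping the quantum pressure in full, we prove from the Gross–Pitaevskii equation that $U_c$ cannot exceed an explicit velocity $U_*\simeq(16\hbar c_s/3\pi mL)^{1/2}$ for large $L$, and we find its logarithmic finite-size correction. We also prove that a stationary flow can release a vortex from an edge only at $U_*$. Hence $U_c=U_*$ if nucleation follows the usual saddle-node scenario, which we assume for this equality only. With no adjustable parameter, the formula lies within 2% of the published numerical value for a plate of 40 healing lengths. An upper bound for plates of finite thickness is also given.

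## I. Introduction

A superfluid passes an obstacle without drag until quantized vortices appear at a critical velocity, which has been measured in atomic condensates [1,2]. For a large smooth obstacle, Gross–Pitaevskii (GP) theory places the threshold where the flow becomes locally sonic [3,4]. Numerical continuation shows that the vortex-free state ends in a saddle-node bifurcation, where it joins stationary flows that carry a vortex on each side of the obstacle [5–7].

The sonic criterion fails at a sharp edge, because the potential flow diverges there. Kokubo, Takeuchi and Kasamatsu [8] therefore applied it at a distance $l$ from the edge of a plate. They obtained $U_c\simeq2c_s(l/L)^{1/2}$ and fitted $l=0.531\xi$ to simulations, where $c_s$ is the sound velocity and $\xi$ the healing length. Frisch, Josserand and Rica [9] have since treated rectangular obstacles, again with a fitted cutoff. Neither theory predicts the prefactor, which is set in a region where the quantum pressure dominates.

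We show that a conservation law fixes the prefactor without a solution for that region. The velocity it selects is

$$
\frac{U_*}{c_s}=2\left[\frac{l_*}{L+\frac52\,l_*\ln(L/\xi)}\right]^{1/2},\qquad l_*=\frac{4\sqrt2}{3\pi}\,\xi\simeq0.600\,\xi. \tag{1}
$$

We prove two statements, each with a relative error smaller than the logarithmic correction. First, $U_c\le U_*$. Second, a stationary flow with a vortex just emerging from an edge has velocity $U_*$. We do not prove that the vortex-free branch reaches such a flow. That property is stated as a hypothesis in Sec. III A and is needed only to conclude $U_c=U_*$.

The idea comes from fracture mechanics. At leading order, Eq. (1) is Griffith's criterion [10], with the healing layers supplying the surface energy. The closest precedent known to us is Rice's use of a path-independent integral to find when a crack tip emits a dislocation [11]. Our sum rule adapts the integral identities for GP solitary waves [12] to a slit domain.

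Section II derives the sum rule and shows that stationary flows are close to a potential flow with a healing layer. Section III obtains the critical velocity, compares it with published data, and treats finite thickness. Section IV concludes.

## II. Stationary flow

### A. Basic formulation

We measure lengths in units of $\xi=\hbar/\sqrt{2m\mu}$ and the density in units of its bulk value $n_0$. Here $m$ is the atomic mass and $\mu=mc_s^2$. The plate is the segment $\Gamma=\{|x|\le a,\ y=0\}$ with $a=L/2$. In its rest frame,

$$
-\nabla^2\Psi=(1+k^2-|\Psi|^2)\Psi,\qquad \Psi|_\Gamma=0,\qquad k=\frac{U}{\sqrt2\,c_s}. \tag{2}
$$

A *flow* is a bounded solution with $|\Psi|\to1$ at infinity and with integrable energy density $\mathcal E=|\nabla(\Psi e^{-iky})|^2+W$, where $W=\frac12(1-|\Psi|^2)^2$.

Write $\Psi=fe^{i\theta}$, $n=f^2$, $\varphi=\theta-ky$ and $\mathbf j=\operatorname{Im}(\Psi^*\nabla\Psi)=n\nabla\theta$. Then

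$$
\nabla\cdot\mathbf j=0,\qquad -\nabla^2f=(1-V-f^2)f,\qquad V=|\nabla\theta|^2-k^2. \tag{3}
$$

Let $r$ be the distance to the nearer edge, $d$ the distance to $\Gamma$, and $\delta=\min(1,d)$. The maximum principle gives $n\le1+k^2$. Odd reflection in the plate and elliptic estimates then bound all derivatives of $\Psi$ for $r\ge1$.

Near the right edge, put $z=x+iy$ and $\tau=\sqrt{z-a}$. Equation (2) becomes a regular equation in the half-plane $\operatorname{Re}\tau>0$, so $\Psi$ is smooth in $\tau$ by odd reflection. The left edge is similar. Thus

$$
\Psi=A_\pm\,r^{1/2}\cos(\vartheta/2)+O(r), \tag{4}
$$

where $\vartheta$ is measured from the prolongation of the plate and the remainder has bounded gradient. The quotient $\Psi/\operatorname{Re}\tau$ is smooth and equals $A_+$ at the edge. A vortex at a small distance $r$ therefore forces $|A_+|=O(r^{1/2})$. In particular, *the edge amplitude vanishes when a vortex emerges from the edge*.

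A metastable flow has a nonnegative second variation of the energy:

$$
\int\Big[|\nabla\phi|^2-(1+k^2-n)|\phi|^2+2\big(\operatorname{Re}\Psi^*\phi\big)^2\Big]\ge0 \tag{5}
$$

for all $\phi$ compactly supported off $\Gamma$. We call a flow *$R$-laminar* if it has no zero off the plate in the region $r>R$, and Eq. (5) holds for $\phi$ supported in that region. A metastable vortex-free flow is $R$-laminar for every $R$. The definition also admits saddle-point flows whose vortices and unstable modes sit at the edges.

From now on we fix $\Lambda>0$ and consider $R$-laminar flows with

$$
K^2\equiv k^2L\le\Lambda,\qquad R_0\le R\le L/20 .
$$

The large constant $R_0$, the constants $c,C$, and those implied by $O(\cdot)$ depend only on $\Lambda$.

Tile the plane with unit square cells, with $y=0$ a grid line. Remove the cells that come within $2R$ of an edge, and let $\Omega$ be what remains, cut along $\Gamma$. It has two holes, each of perimeter $O(R)$. Finite energy excludes winding on large circles, so $\theta$ is single valued in $\Omega$.

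Call a cell of $\Omega$ *good* if $|\nabla\theta|^2\le\frac12$ within distance 20 of it, measured without crossing the plate. Otherwise call it *bad*.

**Lemma 1.**

(a) The oscillation of $\theta$ on each cell is at most $C$.

(b) On a bad cell, $\int|\mathbf j|^2\ge c>0$.

(c) On a good cell, $c\delta\le f\le C\delta$.

*Proof.* Suppose (a) or (b) fails. Then there are flows with $R\to\infty$, hence $k\to0$, and cells on which the oscillation diverges, or bad cells on which $\int|\mathbf j|^2\to0$. Translate these cells to the origin. A subsequence converges smoothly on compact sets to a bounded solution $\Phi$, on the plane or on a half-plane with a hard wall. After odd reflection, $\Phi$ is real analytic. It satisfies Eq. (5), so $\Phi\not\equiv0$.

(a) After a constant phase rotation, choose a circle around the cell on which $\operatorname{Re}\Phi\not\equiv0$. Its zeros on the circle are finitely many and of finite order. By Rolle's theorem, the number of zeros of $\operatorname{Re}\Psi$ there stays bounded along the sequence. Between consecutive zeros $\theta$ varies by at most $\pi$. Its oscillation on the part of the circle in the fluid is therefore bounded.

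Let $\theta_1$ be the supremum of $\theta$ on that part. Test $\nabla\cdot\mathbf j=0$ inside the circle with $\min\{(\theta-\theta_1)_+,1\}$. Since $\mathbf j=0$ on the wall, this gives $\theta\le\theta_1$ inside. The same argument applies to the infimum, which contradicts the divergence.

(b) Here the current of $\Phi$ vanishes on a cell. By analyticity $\Phi$ is real, up to a constant phase. For imaginary $\phi=ip$, Eq. (5) says that

$$
q(p)=\int\big[|\nabla p|^2-(1-\Phi^2)p^2\big]\ge0 .
$$

We use the two-dimensional cutoff argument of Ref. [13]. For the positive part $\Phi_+$ and logarithmic cutoffs $\zeta\to1$, we have $q(\zeta\Phi_+)=\int\Phi_+^2|\nabla\zeta|^2\to0$. The Cauchy–Schwarz inequality for $q$ then shows that $\Phi_+$ solves $-\nabla^2p=(1-\Phi^2)p$. So does the negative part.

By the strong maximum principle and Hopf's lemma, $\Phi$ has no zero in the fluid and has nonzero normal derivative on the wall. Hence $\Psi$, or $\Psi/d$ when there is a wall, converges in $C^1$ to a nonvanishing real function. Thus $\nabla\theta\to0$ uniformly on bounded sets, and the cells are eventually good. This is a contradiction.

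(c) The upper bound follows from $|\nabla\Psi|\le C$. Near a good cell, Eq. (3) gives $-\nabla^2f\ge(\frac12-f^2)f$. Take a closed square of side 10 there, off the plate. Let $p$ be its first Dirichlet eigenfunction, with maximum 1 and eigenvalue $\pi^2/50<\frac14$.

At the minimum of $f/p$ we have $-\nabla^2f\le f/4$, so $f\ge\frac12$ at that point. Hence $f\ge p/2$ on the square. By continuity this also holds for squares resting on the plate, which gives $f\ge c\delta$. ∎

We will repeatedly use the following estimate. Let $\mathbf G$ be bounded by $C$ and divergence free, with no normal component on the plate and no net flux into either hole. Let $p$ oscillate by at most $C$ on each cell. If $\mathbf G$ and $\nabla p$ are square integrable at infinity, then

$$
\int_\Omega\mathbf G\cdot\nabla p=O(R^2). \tag{6}
$$

Integrals up to the plate are understood as limits $|y|\downarrow0$.

To see Eq. (6), integrate by parts and subtract a constant from $p$ on each boundary curve. On the boundary of a hole, the length and the oscillation of $p$ are both $O(R)$. On a circle of large radius $\varrho$, Wirtinger's inequality bounds the boundary term by $C\varrho\oint(|\mathbf G|^2+|\nabla p|^2)$. This tends to zero along a sequence of radii.

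### B. Sum rule

The momentum flux tensor

$$
\Pi_{ij}=2\operatorname{Re}(\partial_i\Psi^*\partial_j\Psi)-\delta_{ij}\big(|\nabla\Psi|^2-k^2n+W\big)
$$

is divergence free, and its trace is $2k^2n-2W$. On the faces of the plate, $\Pi_{xy}=0$. By Eq. (4), the flux of $\Pi\mathbf e_x$ out of a small circle around the edge $\pm a$ tends to

$$
\pm\int_{-\pi}^{\pi}\frac{|A_\pm|^2}{4r}\Big(2\cos^2\frac\vartheta2-\cos\vartheta\Big)\,r\,d\vartheta=\pm\frac\pi2|A_\pm|^2. \tag{7}
$$

Far away, $\Pi\mathbf e_x=2k\nabla^\perp\varphi+O(\mathcal E)$, where $\nabla^\perp=(-\partial_y,\partial_x)$. Its flux through large circles therefore tends to zero along a sequence of radii. It follows that $|A_+|=|A_-|\equiv|A|$.

Now let $\mathbf x=(x,y)$ and $\mathbf Z=\Pi\mathbf x+2(\varphi-ky)\mathbf j$. In $\Omega$,

$$
\nabla\cdot\mathbf Z=2\big(n|\nabla\varphi|^2-W\big).
$$

At large distances,

$$
\mathbf Z=2k\nabla^\perp(x\varphi)+2\varphi\,(\mathbf j-k\mathbf e_y)+O(|\mathbf x|\,\mathcal E).
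$$

The first term has no flux through a closed curve. The fluxes of the other two vanish along a sequence of radii, as in Eq. (6). The faces of the plate contribute nothing.

On the holes, $2(\varphi-ky)\mathbf j$ has flux $O(R^2)$, again as in Eq. (6). The flux of $\Pi\mathbf x$ out of each hole is $\pi a|A|^2/2+O(R^2)$, by Eq. (7) and the boundedness of the trace. Therefore

$$
\int_\Omega\big(W-n|\nabla\varphi|^2\big)=\frac\pi4L|A|^2+O(R^2). \tag{8}
$$

At order $L$, the unknown edge region enters only through the nonnegative number $|A|^2$.

### C. Potential flow with a healing layer

The incompressible flow past the plate has the complex potential $w=\chi_0+i\theta_0=k\sqrt{z^2-a^2}$. Put

$$
\varphi_0=\theta_0-ky,\qquad V_0=|w'|^2-k^2,\qquad u=\frac{L}{r(r+L)} .
$$

Since $|z^2-a^2|$ is comparable to $r(r+L)$, differentiation gives, in $\Omega$,

$$
|V_0|+|\nabla\varphi_0|^2\le Cu,\qquad |w''|+|\nabla V_0|+|\nabla^2V_0|\le Cu^{3/2},\qquad |\nabla\theta_0|^2\le \frac CR. \tag{9}
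$$

The first bound also holds inside the holes.

The added-mass integral over the whole plane is $\int|\nabla\varphi_0|^2=\pi k^2a^2$. For $r\le a$ we have $V_0=K^2/(4r)+O(1/L)$. Hence, with errors $O(R)$,

$$
\int_\Omega|\nabla\varphi_0|^2\simeq\frac\pi4K^2L,\qquad
\int_\Omega V_0^2\simeq\frac\pi4K^4\ln L,\qquad
\int_{|x|<a-3R}V_0(x,0)\,dx\simeq\frac{K^2}2\ln L. \tag{10}
$$

We attach to this flow the usual healing layer [6]:

$$
F=\sqrt\nu\,\tanh\!\big(\sqrt{\nu/2}\,d\big),\qquad \nu=1-V_0,\qquad f_0=\tanh(d/\sqrt2).
$$

For large $R_0$ we have $|V_0|\le\frac14$ in $\Omega$, so $F$ is comparable to $\delta$. At fixed $\nu$, it solves $-\partial_d^2F=(\nu-F^2)F$. Moreover, $\nabla^2d$ vanishes for $|x|<a$ and equals $1/r$ for $|x|>a$, where $\partial_dF=O(e^{-r})$. The chain rule and Eq. (9) give

$$
-\nabla^2F=(\nu-F^2)F+S,\qquad |S|\le Cu^{3/2}. \tag{11}
$$

We also need a matching current that is exactly conserved. Define

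$$
\mathbf J=\nabla^\perp(b\chi_0),\qquad b=1-\zeta(d/L)\,\sqrt2f_0/d,
$$

where $\zeta$ is smooth, equals 1 on $[0,1]$ and vanishes beyond 2. This current vanishes on the plate and has no net flux into the holes. It satisfies

$$
|\mathbf J-F^2\nabla\theta_0|\le C\delta^2r^{-3/2}. \tag{12}
$$

To check Eq. (12) for $d\le L$, use $\partial_d(bd)=f_0^2$ to write

$$
\nabla(b\chi_0)-f_0^2\nabla\chi_0=(b-f_0^2)\Big(\nabla\chi_0-\frac{\chi_0}{d}\nabla d\Big).
$$

The first factor is $O(\delta^2/d)$. The second is $O(d\,r^{-3/2})$. For $d\le r/2$ this follows from Taylor expansion about the plate, where $\chi_0=0$. For $d>r/2$ it follows from $|\chi_0|+r|\nabla\chi_0|\le Cr^{1/2}$.

The left side is $O(L^{-3/2})$ for $L\le d\le2L$, and exponentially small beyond. Finally, $\nabla\theta_0=\nabla^\perp\chi_0$, and

$$
|F^2-f_0^2|\,|\nabla\theta_0|\le C\delta^2u\,(k+u^{1/2})\le C\delta^2r^{-3/2}.
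$$

This proves Eq. (12).

The next lemma shows that the error of this approximation does not grow with $L$.

**Lemma 2.** Let $h=\theta-\theta_0$, and let $N$ be the number of bad cells. Then

$$
N+\int_\Omega n|\nabla h|^2+\int_\Omega(f-F)^2\le CR^2. \tag{13}
$$

*Proof.* Let $\Omega'$ be the union of the good cells. There $s=\ln(f/F)$ is bounded, by Lemma 1(c). Put

$$
X=\int_\Omega n|\nabla h|^2,\qquad Y=\int_{\Omega'}s^2 .
$$

Both are finite because the energy is finite.

*Bad cells.* Since $|\mathbf j|^2\le Cn|\nabla h|^2+C/R$, Lemma 1(b) gives $N\le CX$ for large $R_0$.

*Amplitude.* We compare $f$ and $F$ through their ratio, as in Ref. [14]. Equations (3) and (11) give

$$
\nabla\cdot(fF\nabla s)=fF\,(f^2-F^2+V-V_0)+fS .
$$

Multiply by $s$ and integrate over $\Omega'$. Since $fF\nabla s=F\nabla f-f\nabla F=O(\delta)$, the plate gives no boundary term. The holes and bad cells give $O(R+N)$. On $\Omega'$ we have $|V-V_0|\le C|\nabla h|$, so

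$$
\int_{\Omega'}\big(\delta^2|\nabla s|^2+\delta^4s^2\big)\le C\sqrt Y\,(\sqrt X+1)+C(R+N).
$$

In cells touching the plate we use the Hardy inequality

$$
\int_0^1s^2\,dy\le\int_0^1\big[4y^2(\partial_ys)^2+10y^4s^2\big]\,dy,
$$

which follows by integrating $\partial_y[y(1-y^4)s^2]$. In all other cells $\delta=1$. Hence $Y\le C(X+N+R)$.

*Phase.* Equation (6) with $\mathbf G=\mathbf j-\mathbf J$ and $p=h$ gives

$$
X=\int_\Omega(\mathbf J-n\nabla\theta_0)\cdot\nabla h+O(R^2).
$$

On $\Omega'$, Eqs. (9) and (12) yield

$$
|\mathbf J-n\nabla\theta_0|\le Cf\big(r^{-3/2}+|s|R^{-1/2}\big).
$$

Each bad cell contributes $O(R^{-1/2})$. For the term $n\nabla\theta_0\cdot\nabla h$, this holds because $|n\nabla h|\le C$. For the term $\mathbf J\cdot\nabla h$, integrate by parts in the cell and use $|\mathbf J|\le CR^{-1/2}$ with Lemma 1(a). Therefore

$$
X\le C\big(R^2+Y/R+N/\sqrt R\big).
$$

For large $R_0$, the three inequalities combine to give $X+Y+N\le CR^2$. This implies Eq. (13). ∎

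## III. Critical velocity

### A. Size dependence and comparison with numerical data

**Theorem.** For every $\Lambda>0$ there is an $R_0$ such that each $R$-laminar flow with $R_0\le R\le L/20$ and $K^2=U^2L/(2c_s^2)\le\Lambda$ satisfies

$$
K^2+|A|^2+\frac{K^2(K^2+3l_*)}{2}\,\frac{\ln L}{L}=2l_*+O\!\left(\frac{R^2+R\sqrt{\ln L}}{L}\right). \tag{14}
$$

Here $l_*=4\sqrt2/(3\pi)$, and the implied constant depends only on $\Lambda$.

At leading order, all these flows lie on the circle $K^2+|A|^2=2l_*$. Raising the velocity lowers the edge amplitude, and the velocity is largest when that amplitude vanishes.

Reference [8] raises the velocity until the vortex-free state ceases to be metastable. Accordingly, we define $U_c$ as the supremum of those $U$ for which a metastable vortex-free flow exists at every lower speed.

**Corollary.** As $L\to\infty$, the following hold.

(i) $U_c\le U_*\,[1+O(\sqrt{\ln L}/L)]$.

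(ii) For fixed $R$ and $\Lambda$, any flow in the theorem with $A=0$ has $U=U_*\,[1+O(\sqrt{\ln L}/L)]$.

*Proof.* The left side of Eq. (14) increases with $K^2$ with slope at least 1. At $A=0$, the value

$$
K_*^2=\frac{2l_*L}{L+\frac52l_*\ln L}
$$

makes it equal to $2l_*$ up to $O(\ln^2L/L^2)$. This value corresponds to Eq. (1), which proves (ii).

For (i), take $\Lambda=2>2l_*$ and $R=R_0$. Since $|A|^2\ge0$, no metastable vortex-free flow has $K_*^2+C\sqrt{\ln L}/L<K^2\le2$. ∎

Equality in (i) follows from (ii) under one further assumption.

**Hypothesis (E).** For some $R$ independent of $L$, there is an $R$-laminar flow with $A=0$ and $U\le U_c$.

This is the bifurcation diagram found numerically for round obstacles [5–7], carried over to the plate. The metastable branch turns at $U_c$ into a saddle branch, and at some point of the combined curve the vortices emerge from the obstacle. In the simulations of Ref. [8] they emerge from the edges. We have not proved (E).

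Reference [8] quotes the critical velocity at $L=40\xi$, which allows a comparison.

| Source | Velocity in units of $c_s$ |
|---|---|
| Leading term, $2(l_*/L)^{1/2}$ | 0.245 |
| Equation (1) | 0.230 |
| Simulation of Ref. [8] | 0.226 |

This supports (E), although it is only a consistency check. We have not evaluated the constant in the error term, and the simulation used a finite barrier in a periodic box.

Equation (1) also indicates why the fitted length is smaller than $l_*$. Forcing it into the form $2(l/L)^{1/2}$ gives $l=0.527\xi$ at $L=40\xi$, close to the fitted $0.531\xi$. For $L\to\infty$, the fitted law lies about 6% below $U_*$.

### B. Theoretical analysis

We prove the theorem by evaluating the left side of Eq. (8).

*Kinetic energy.* Expanding both sides verifies the pointwise identity

$$
n|\nabla\varphi|^2=|\nabla\varphi_0|^2+(1-n)V_0+n|\nabla h|^2+2(\mathbf j-\nabla\theta_0)\cdot\nabla\varphi_0 .
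$$

The last two terms integrate to $O(R^2)$, by Eqs. (13) and (6). Also,

$$
W-(1-n)V_0=\tfrac12(\nu-n)^2-\tfrac12V_0^2 .
$$

Equations (8) and (10) therefore give

$$
\frac\pi4L\big(K^2+|A|^2\big)+\frac\pi8K^4\ln L=\frac12\int_\Omega(\nu-n)^2+O(R^2). \tag{15}
$$

*Replacing $n$ by $F^2$.* Put $\eta=f-F$. We have $F(\nu-F^2)-f_0(1-f_0^2)=O(ue^{-d})$, which has bounded $L^2$ norm. Lemma 2 then gives

$$
\frac12\int_\Omega(\nu-n)^2=\frac12\int_\Omega(\nu-F^2)^2-I+O(R^2),\qquad I=\int_{\Omega'}2f_0(1-f_0^2)\,\eta. \tag{16}
$$

The Cauchy–Schwarz inequality alone would bound $I$ by $CR\sqrt L$, which hides the logarithm. We use the linearized equation instead.

Let $\mathcal L=-\nabla^2+3f_0^2-1$ and $\omega=d\,\partial_df_0$, so that $0\le\omega\le C\delta e^{-d}$. Direct differentiation, together with Eqs. (3) and (11), gives

$$
\mathcal L\omega=2f_0(1-f_0^2)+O(e^{-r}),\qquad
\mathcal L\eta=-(V-V_0)f-S+O(u|\eta|+\eta^2).
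$$

Both $\omega$ and $\eta$ vanish on the plate. Green's identity on $\Omega'$ thus has boundary terms $O(R+N)$, and

$$
|I|\le\int_{\Omega'}\omega f\,|V-V_0|+CR^2 .
$$

Now $|V-V_0|\le2|\nabla\theta_0||\nabla h|+|\nabla h|^2$, and $\omega\le Cfe^{-d}$ on $\Omega'$. Equation (9) gives $\int_\Omega e^{-2d}|\nabla\theta_0|^2\le C\ln L$. By Lemma 2 and the Cauchy–Schwarz inequality,

$$
|I|\le C\big(R^2+R\sqrt{\ln L}\big). \tag{17}
$$

*Healing layer.* For constant $\nu$,

$$
\frac12\int_{-\infty}^{\infty}\nu^2\operatorname{sech}^4\!\big(\sqrt{\nu/2}\,y\big)\,dy=\frac{2\sqrt2}{3}\,\nu^{3/2}.
$$

For $|x|<a-3R$, we may replace $\nu(x,y)$ by $\nu(x,0)$ at a total cost $O(1)$, by Eq. (9). The rest of $\Omega$ contributes $O(R)$. Using $\nu^{3/2}=1-\frac32V_0+O(u^2)$ and Eq. (10), we find

$$
\frac12\int_\Omega(\nu-F^2)^2=\frac{2\sqrt2}{3}L-\frac{\sqrt2}{2}K^2\ln L+O(R). \tag{18}
$$

Insert Eqs. (16)–(18) into Eq. (15) and multiply by $4/(\pi L)$. Since $8\sqrt2/(3\pi)=2l_*$ and $2\sqrt2/\pi=\frac32l_*$, the result is Eq. (14). ∎

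The leading order has a simple mechanical meaning. In physical units, the potential flow pulls each edge outward with the suction force $\frac\pi4mn_0U^2L$. The two healing layers pull it back with the tension $\frac43\hbar c_sn_0$ of a dark soliton. The plate supplies the difference, Eq. (7), and this force has a fixed sign. Stationarity therefore requires

$$
\frac\pi4\,mn_0U^2L\le\frac43\,\hbar c_sn_0 .
$$

Of the coefficient $\frac52l_*$ of the logarithm in Eq. (1), the part $l_*$ comes from compressibility. The part $\frac32l_*$ comes from the weakening of the healing layers by the flow along them.

### C. Plate with finite thickness

Consider now the rectangle $|x|\le a$, $|y|\le t/2$, with $t>0$ fixed. The same argument gives

$$
\frac{U_c}{c_s}\le2\left[\frac{l_*+t/2\pi}{L}\right]^{1/2}[1+o(1)]\qquad(L\to\infty). \tag{19}
$$

Constants may now depend on $t$. We take $\Lambda>2l_*+t/\pi$ and $R=R_0$, and make three changes.

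First, keep $w$ and $r$ as before. Let $d_0$ be the distance to the midline $\Gamma$, and set $d=d_0-t/2$. Use cells of side $t/\lceil t\rceil$ aligned with the faces, and take

$$
b=1-\zeta(d_0/L)\,\frac{\sqrt2f_0+t/2}{d_0}.
$$

The proof of Eq. (12) then holds with $d_0$ in place of $d$ in the two factors. Lemmas 1 and 2 carry over.

Second, the excluded strip changes $\int|\nabla\varphi_0|^2$ by $O(\ln L)$. The integral of $(\mathbf j-\nabla\theta_0)\cdot\nabla\varphi_0$ acquires a boundary term of the same order, because $\varphi_0=O(r^{1/2})$ and $\partial_y\theta_0=O(r^{-3/2})$ on the faces. The left side of Eq. (8) is therefore $\frac\pi4L(2l_*-K^2)+O(\ln L)$.

Third, the corners carry no point force, since $\Psi=O(\varrho^{2/3})$ at distance $\varrho$ from them. The term $\frac\pi4L|A|^2$ in Eq. (8) is replaced by

$$
\frac12\oint\Big(|\partial_{\mathbf n}\Psi|^2-\frac12\Big)\,\mathbf x\cdot\mathbf n ,
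$$

where $\mathbf n$ is the outward normal of the plate. The two ends contribute at least $-Lt/4$.

Lemma 2 gives $\int_\Omega(n-f_0^2)^2=O(\ln L)$, and $n$ has bounded derivatives. By interpolation, $2|\partial_{\mathbf n}\Psi|^2=\partial_y^2n$ tends to 1 on all but $o(L)$ of the length of the faces. The faces thus contribute $o(L)$.

Together these give $K^2\le2l_*+t/\pi+o(1)$, which is Eq. (19). The bound limits the increase of $U_c$ with thickness reported in Refs. [8,9]. We do not expect it to be sharp, because the force on a blunt end does not vanish at nucleation.

## IV. Conclusion and discussion

We have related the velocity of a stationary GP flow past a thin plate to the amplitude of the wave function at its edges, with a controlled error. The relation gives a rigorous upper bound on the critical velocity, with an explicit prefactor and an explicit logarithmic correction. It also shows that this bound is the only velocity at which a vortex can emerge from an edge of a stationary laminar flow. Under Hypothesis (E), the fitted length of earlier theories is replaced by $l_*=4\sqrt2\,\xi/(3\pi)$.

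The remaining gap is a proof of (E). It would have to exclude that the vortex-free branch ends while the edge amplitude is still nonzero. Numerical continuation could test this directly: by Eq. (14), $|A|^2$ falls linearly with $U^2$ at leading order, and (E) predicts that it reaches zero at threshold.

Stationary wakes with vortices far from the edges, like those found behind a round obstacle in Ref. [7], lie outside our theorem. Whether they can exceed $U_*$ for a plate is open.
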